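\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\cB}{\mathcal B}
\newcommand{\GB}{\mathcal{GB}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\md}{\text{-}\mathrm{mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ad}{ad}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Regular integral blocks of bounded modules]{Regular integral blocks of
$\mathfrak{sl}(n+1)$-modules with bounded weight multiplicities}
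\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe by explicit quivers with relations all regular integral blocks of
the categories of bounded weight modules and bounded generalized weight modules
over $\mathfrak{sl}(n+1)$, $n\ge 2$. This case was left open by Grantcharov and
Serganova, and it completes the description of both categories for all
semisimple Lie algebras. A regular integral block of bounded weight modules has
no nonzero projective objects, and it is wild unless it is cuspidal. The
equivalence is obtained by taking $\mathfrak{gl}(1|1)$-invariants in modules
over the Weyl--Clifford algebra.
\end{abstract}

\maketitle

\section{Introduction}

The simple weight modules with finite weight multiplicities over a reductive
Lie algebra are known through the work of Fernando \cite{F} and Mathieu
\cite{M}. Much less is known about the way they extend one another. The first
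categories to understand are $\cB$, the category of weight modules with bounded
multiplicities, and its enlargement $\GB$, in which the Cartan subalgebra may
act with Jordan blocks. Over a simple Lie algebra they contain
infinite-dimensional modules only in types $A$ and $C$.

Grantcharov and Serganova showed in \cite{GS1} that the blocks of $\cB$ for
$\mathfrak{sp}(2n)$, $n\geq 2$, are governed by quivers on hypercubes. They
described the cuspidal blocks of $\cB$ for $\mathfrak{sl}(n+1)$ in \cite{GS2},
and Mazorchuk and Stroppel described the cuspidal blocks of $\GB$ in
\cite{MS1}, \cite{MS2}. All blocks for $\mathfrak{sl}(n+1)$ with singular or
nonintegral central character were found in \cite{GS3}, where the regular
integral case is stated as open. In that case the simple modules of a block
have different annihilators, and one of them may be finite-dimensional.
Larger categories have since been studied by other methods. Gelfand--Tsetlin
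modules, which include the bounded ones, are related to KLRW algebras in
\cite{KTWWY}. A derived category of modules with finite multiplicities, trivial
central character and support in the root lattice is described in \cite{BM}. To
our knowledge, the basic algebras of the bounded blocks have not been obtained
from either approach.

In this paper we settle the regular integral case (Theorem \ref{main}). A block
is determined by a coset $\nu+Q$ of the root lattice, and its structure depends
only on the set $I$ of integer coordinates of $\nu$. If $\nu\notin Q$, the
quiver is the product of a chain with $n$ vertices and a cube of dimension
$|I|$. If $\nu\in Q$, two opposite corners of the cube are removed, and one more
vertex is added for the finite-dimensional module. This gives
$n(2^{n+1}-2)+1$ vertices. The relations are listed in Section \ref{quivers}.
We then describe the blocks of $\cB$ and $\GB$ for every semisimple Lie algebra
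(Theorem \ref{all}), and find the representation type of the new blocks
(Theorem \ref{type}). Modules with unbounded multiplicities are not treated.

The realization of simple bounded modules in differential forms goes back to
\cite{M}. We let the de Rham differential and the contraction with the Euler
field act on the multiplicity spaces as well, and use Howe duality for the pair
$(\mathfrak{gl}(n+1),\mathfrak{gl}(1|1))$. The reduction to cuspidal modules by
Mathieu's twisted localization follows the strategy of \cite{GS1} and
\cite{GS3}, and the cuspidal case of \cite{GS2}, \cite{MS1} is an input to our
proof. The finite-dimensional module is attached by a gluing construction of
the type introduced by MacPherson and Vilonen \cite{MV}.

\section{Weight modules over the Weyl--Clifford algebra}

We work over $\C$. Unless stated otherwise, $n\ge2$, $N=n+1$,
$[N]=\{1,\dots,N\}$ and $\g=\mathfrak{sl}(N)\subset\hat\g=\mathfrak{gl}(N)$.
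For $\mu\in\C^N$ put $|\mu|=\sum\mu_i$. We identify the dual of the diagonal
Cartan subalgebra $\h$ with $\{\mu\mid|\mu|=0\}$, so that
$Q=\h^*\cap\Z^N$. By $X^\mu$ we always mean a \emph{generalized} weight space.

The category $\GB$ consists of the modules $X=\bigoplus X^\mu$ of finite length
for which $\dim X^\mu$ is bounded, and $\cB$ is its subcategory of
$\h$-semisimple modules. Finite length is automatic if the support lies in one
coset of $Q$ (\cite[Lemma 3.3]{M}, see also \cite[\S3]{GS3}). Translation
functors \cite{BG} reduce every regular integral central character to the
central character $\chi_0$ of the trivial module. For $\nu\in\h^*$ let
$\GB_\nu$ and $\cB_\nu$ be the subcategories of modules with generalized central
character $\chi_0$ and support in $\nu+Q$. Put
\[
I=\{i\in[N]\mid\nu_i\in\Z\}.
\]
Changing $\nu$ within its coset, we assume that $\nu_i=0$ for $i\in I$. In
particular, $I=[N]$ means that $\nu=0$.

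The Weyl--Clifford superalgebra $\cW$ has even generators $t_i,\partial_i$ and
odd generators $\theta_i,\eta_i$, $i\in[N]$. Their only nonzero supercommutators
are $[\partial_i,t_i]=[\eta_i,\theta_i]=1$. All brackets below are
supercommutators. We grade $\cW$ by $\deg\theta_i=1$, $\deg\eta_i=-1$,
$\deg t_i=\deg\partial_i=0$. The elements
$E_{ij}=t_i\partial_j+\theta_i\eta_j$ span a copy of $\hat\g$. They commute
with the copy $\mathfrak s$ of $\mathfrak{gl}(1|1)$ spanned by
\[
d=\sum\theta_i\partial_i,\qquad \iota=\sum t_i\eta_i,\qquad
E=[d,\iota]=\sum E_{ii},\qquad \vartheta=\sum\theta_i\eta_i .
\]
For $x=\sum x_{ij}E_{ij}\in\hat\g$ put $y_x=\sum x_{ij}\theta_i\eta_j$. Since
$[\iota,\theta_i\eta_j]=t_i\eta_j$ and $[d,t_i\eta_j]=E_{ij}$, we have
\begin{equation}\label{homotopy}
x=[d,[\iota,y_x]],\qquad [x,y_z]=y_{[x,z]}\qquad(x,z\in\hat\g).
\end{equation}

\begin{lemma}\label{howe}
The supercentralizer of $\mathfrak s$ in $\cW$ is generated by $\hat\g$, and the
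centralizer of $\hat\g$ is generated by $\mathfrak s$.
\end{lemma}

\begin{proof}
Filter $\cW$ by total degree in the generators. The associated graded algebra is
the supersymmetric algebra of the sum of $\C^N\otimes\C^{1|1}$ and its dual. By
the first fundamental theorem of invariant theory for general linear Lie
superalgebras (\cite{H}, \cite{S}), its invariants under either factor are
generated by the quadratic contractions. These are the symbols of the elements
of the other factor. The lemma follows by induction on the filtration degree.
\end{proof}

\begin{definition}
An object of the category $\cF_\nu$ is a graded $\cW$-module
$K=\bigoplus_{r\in\Z}K_r$ together with odd operators $D$, $D'$ of degrees $1$,
$-1$. We require that $K=\bigoplus_{\mu\in\nu+\Z^N}K^\mu$ with respect to
$E_{11},\dots,E_{NN}$, that $\dim K^\mu<\infty$, and that for all $w\in\cW$
\[
\begin{gathered}
{}[D,w]=[d,w],\qquad [D',w]=[\iota,w],\\
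D^2=D'^2=0,\qquad DD'+D'D=|\mu|\ \text{ on }K^\mu .
\end{gathered}
\]
\end{definition}

Consider the quiver with vertices $(k,S)$, where $k\in\Z$ and $S\subset I$. We
call $k$ the \emph{level}. There are loops $x_1,\dots,x_N$ at each vertex, and
arrows
\[
\begin{gathered}
b^\pm:(k,S)\to(k\pm1,S),\\
c_i^+:(k,S)\to(k,S\cup i),\qquad c_i^-:(k,S\cup i)\to(k,S)\qquad(i\in I\setminus S).
\end{gathered}
\]
Paths are composed from right to left. Put $R=\C[x_1,\dots,x_N]$ and
$a=\sum x_i$. Let $B$ be the quotient of the path algebra in which the $x_i$ are
central, $b^\pm$ commute with all $c$-arrows, $c$-arrows with different indices
commute, and
\[
c_i^\pm c_i^\mp=x_i,\qquad (b^\pm)^2=0,\qquad b^+b^-+b^-b^+=a .
\]
Thus $B$ is the tensor product over $R$ of a cube algebra and an algebra of
levels. It is free over $R$ with basis $c_{S',S}\,\beta$, where $c_{S',S}$ is a
shortest path from $S$ to $S'$ and $\beta\in\{1,b^+,b^-,b^+b^-\}$ starts at an
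arbitrary level. For $B$ and the related algebras below, $B\md$ denotes the
category of finite-dimensional representations on which all $x_i$ are nilpotent.

\begin{lemma}\label{quiver}
The categories $\cF_\nu$ and $B\md$ are equivalent.
\end{lemma}

\begin{proof}
Let $\cM=\bigcap\Ker\eta_i\subset K$ and $\cM(k)=\cM\cap K_{-k}$. These are
modules over the Weyl algebra. Since the Clifford algebra is a matrix algebra,
$K=\bigoplus_{T\subset[N]}\theta_T\cM$, where $\theta_T$ is the product of the
$\theta_i$, $i\in T$, in increasing order. The conditions on $[D,w]$ and
$[D',w]$ say that
\[
b^-=D-d,\qquad b^+=\iota-D'
\]
supercommute with $\cW$. So $b^\pm$ amount to homomorphisms
$\cM(k)\to\cM(k\pm1)$. The other conditions become $(b^\pm)^2=0$ and
$b^+b^-+b^-b^+=E-|\mu|$ on $K^\mu$.

It remains to apply the usual description of generalized weight modules over the
Weyl algebra (\cite{MVdB}, \cite{GS3}). The operators $t_i$ and $\partial_i$ are
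bijective between adjacent generalized weight spaces of $\cM(k)$, except when
the $i$-th coordinates of the two weights are $-1$ and $0$. Hence $\cM(k)$ is
equivalent to the collection of spaces
$K(k,S)=\cM(k)^{\nu-\sum_{i\in S}\varepsilon_i}$, with $c_i^+=\partial_i$,
$c_i^-=t_i$, and $x_i$ the nilpotent part of $t_i\partial_i$. Finally,
$E-|\mu|=a$.
\end{proof}

From now on we identify $\cF_\nu$ with $B\md$. Its objects have bounded weight
multiplicities.

The anti-automorphism $t_i\leftrightarrow\partial_i$,
$\theta_i\leftrightarrow\eta_i$ of the associative algebra $\cW$ interchanges
$d$ with $\iota$ and $E_{ij}$ with $E_{ji}$. It defines a duality
$K\mapsto K^\vee=\bigoplus (K^\mu_r)^*$ on $\cF_\nu$, with $D$ and $D'$ acting
by the transposes of $D'$ and $D$. On $B\md$ it replaces each $K(k,S)$ by its
dual, and $c_i^\pm$, $b^\pm$ by the transposes of $c_i^\mp$, $-b^\mp$. We also
write $X^\vee$ for the corresponding duality on $\GB_\nu$.

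If $I=[N]$, then $K^0_r=\bigoplus_S\theta_SK(|S|-r,S)$. Put
$\sigma(i,S)=(-1)^{\#\{j\in S\mid j<i\}}$. On the summand indexed by $S$ we have
\begin{equation}\label{DD}
D=\sum_{i\notin S}\sigma(i,S)c_i^++(-1)^{|S|}b^-,\qquad
D'=\sum_{i\in S}\sigma(i,S)c_i^--(-1)^{|S|}b^+ .
\end{equation}

\section{The algebras $B^\circ$ and $A$}\label{quivers}

Call a subset $S\subset I$ \emph{admissible} unless $I=[N]$ and
$S\in\{\varnothing,[N]\}$. A vertex $(k,S)$ is \emph{interior} if $1\le k\le n$
and $S$ is admissible. Let $e$ be the sum of the idempotents of the interior
vertices, and put $B^\circ=eBe$.

\begin{lemma}\label{present}
The algebra $B^\circ$ is given by the full subquiver on the interior vertices,
with the following relations.
\begin{enumerate}
\item The $x_i$ are central, $b^\pm$ commute with all $c$-arrows, and
$c_i^\pm c_i^\mp=x_i$.
\item Two paths of $c$-arrows with the same ends are equal if neither of them
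uses an index twice.
\item $(b^\pm)^2=0$ and $b^\pm b^\mp b^\pm=ab^\pm$. At the levels $1<k<n$, also
$b^+b^-+b^-b^+=a$.
\end{enumerate}
\end{lemma}

\begin{proof}
These relations hold in $B$. Any two admissible sets $S,S'$ are joined by a
shortest path that passes only through admissible sets. This is clear for
$I\ne[N]$. For $I=[N]$ we can go through $S\cap S'$ or $S\cup S'$, unless $S'$ is
the complement of $S$. In that case one of the two sets has at least two
elements, because $N\geq3$, and we first remove one of them.

By (1), (2) and induction on length, every path of $c$-arrows is therefore a
monomial in the $x_i$ times $c_{S',S}$. By (3), every path of $b$-arrows is an
$R$-linear combination of $1$, $b^\pm$ and one loop of length two, chosen at
each level. So the algebra defined by (1)--(3) is spanned over $R$ by elements
that map to an $R$-basis of $eBe$.
\end{proof}

\begin{definition}\label{defA}
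If $I\neq[N]$, put $A=B^\circ$. If $I=[N]$, let $A$ be obtained from $B^\circ$
by adding a vertex $o$ and, for each admissible $S$, two arrows
\[
p_S:o\to v_S,\qquad q_S:v_S\to o,\qquad\text{where } v_S=(|S|,S).
\]
There are no loops at $o$. With $s=|S|$, the new relations are
\begin{equation}\label{relp}
\begin{aligned}
\sum_{i\in S}\sigma(i,S)c_i^+p_{S\setminus i}+(-1)^sb^-p_S&=0&&(2\le s\le n),\\
\sum_{i\notin S}\sigma(i,S)c_i^-p_{S\cup i}-(-1)^sb^+p_S&=0&&(1\le s\le n-1),
\end{aligned}
\end{equation}
\begin{equation}\label{relq}
\begin{aligned}
\sum_{i\in S}\sigma(i,S)q_{S\setminus i}c_i^--(-1)^sq_Sb^+&=0&&(2\le s\le n),\\
\sum_{i\notin S}\sigma(i,S)q_{S\cup i}c_i^++(-1)^sq_Sb^-&=0&&(1\le s\le n-1),
\end{aligned}
\end{equation}
and, with $j\in S$ and $i\notin S$,
\begin{equation}\label{relpq}
p_{S'}q_S=\begin{cases}
\sum_{l\in S}x_l-b^-b^+&\text{if }S'=S,\\
\sigma(j,S)\sigma(i,S\setminus j)\,c_i^+c_j^-&\text{if }S'=(S\setminus j)\cup i,\\
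-(-1)^s\sigma(j,S)\,b^-c_j^-&\text{if }S'=S\setminus j,\\
-(-1)^s\sigma(i,S)\,c_i^+b^+&\text{if }S'=S\cup i,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The right-hand sides lie in $B^\circ$. Thus $b^-b^+$ is read as $a-b^+b^-$ for
$s=n$, and $c_i^+c_j^-$ is read as $c_j^-c_i^+$ for $s=1$.

Let $A^{\rm w}$ be the quotient of $A$ by the relations $x_1=\dots=x_N$ and, if
$I=[N]$, by the further relations
\[
\sum_{S\ni 1}q_Sp_S=\dots=\sum_{S\ni N}q_Sp_S .
\]
\end{definition}

By \eqref{DD}, the relations \eqref{relp}, \eqref{relq} and \eqref{relpq} are
the components at the interior vertices of the equations
\begin{equation}\label{short}
Dp=D'p=0,\qquad qD=qD'=0,\qquad pq=DD' .
\end{equation}
Give the loops $x_i$ degree $2$ and all other arrows degree $1$. Then every
relation of $A$ and $A^{\rm w}$ is homogeneous of degree at least $2$.

\section{From weight $\cW$-modules to bounded $\mathfrak{sl}(n+1)$-modules}

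For $K\in\cF_\nu$ define the $\hat\g$-modules
\[
F(K)=K_0/(DK_{-1}+D'K_1),\qquad G(K)=\{v\in K_0\mid Dv=D'v=0\}.
\]
Both vanish in all weights with $|\mu|\ne0$, so $E$ acts on them as $a$. In the
weights with $|\mu|=0$ the operator $DD'$ induces a homomorphism
$\tau:F(K)\to G(K)$. We have $F(K)^\vee=G(K^\vee)$.

By \eqref{homotopy}, every $x\in\hat\g$ acts on $K$ as
$DD'y_x-Dy_xD'+D'y_xD-y_xD'D$. Hence, if $v$ is killed by $D$ and $D'$, and if
$m\in K^\mu$ with $|\mu|=0$, then
\begin{equation}\label{key}
xv=DD'y_xv,\qquad xm\equiv y_xDD'm\pmod{DK+D'K}.
\end{equation}

\begin{lemma}\label{free}
If $\mu\ne0$ and $|\mu|=0$, then $K^\mu$ is free over the exterior algebra on
$D,D'$. Hence $\tau$ is bijective in weight $\mu$, and the functor
$K\mapsto G(K)^\mu$ is exact.
\end{lemma}

\begin{proof}
Some $E_{ii}$ is invertible on $K^\mu$. By \eqref{key}, the socle of $K^\mu$ over
the exterior algebra is $DD'K^\mu$. This algebra is local and self-injective, so
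$K^\mu$ is the sum of a free module and a module killed by $DD'$. The second
summand has zero socle, so it vanishes.
\end{proof}

\begin{lemma}\label{simple}
Let $K$ be the simple $B$-module at the vertex $(k,S)$, and let
$0\neq\mu\in\nu+Q$. Then $G(K)^\mu=0$ unless $\mu_i\le0$ for $i\in S$ and
$\mu_i\ge0$ for $i\in I\setminus S$. If these inequalities hold, then
\[
\dim G(K)^\mu=\binom{m-2}{k-s-1},\qquad m=\#\{i\mid\mu_i\neq0\},\quad
s=\#\{i\in S\mid\mu_i=0\}.
\]
In particular, $G(K)$ has a nonzero weight if and only if $(k,S)$ is interior.
\end{lemma}

\begin{proof}
Here $D=d$, $D'=\iota$, and $K_0$ is the $k$-eigenspace of $\vartheta$. The
module $\cM$ is multiplicity free. Its weights are the $\lambda\in\nu+\Z^N$ with
$\lambda_i<0$ for $i\in S$ and $\lambda_i\ge0$ for $i\in I\setminus S$. So $K^\mu$
is nonzero exactly when the stated inequalities hold, and then its Poincar\'e
polynomial with respect to $\vartheta$ is $z^s(1+z)^m$. A free module of rank one
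with socle in degree $j$ has Poincar\'e polynomial $z^{j-1}(1+z)^2$. By Lemma
\ref{free}, the socle of $K^\mu$ has Poincar\'e polynomial $z^{s+1}(1+z)^{m-2}$.

The binomial coefficient vanishes unless $1\le k\le n$. If $S$ is not admissible,
no $\mu\ne0$ satisfies the inequalities. If $S$ is admissible, some $\mu$
satisfies them with $m=N$ and $s=0$.
\end{proof}

\begin{lemma}
The $\g$-modules $F(K)$ and $G(K)$ belong to $\GB_\nu$.
\end{lemma}

\begin{proof}
Only the central character has to be checked. By duality and left exactness it
suffices to consider $G(K)$ for $K$ simple, of level $0\le k\le N$. Then $d$,
$\iota$ and $E$ kill $G(K)$, and $\vartheta$ acts by $k$. By Lemma \ref{howe}, an
element $z$ of the center of $U(\g)$ is a polynomial in $d,\iota,E,\vartheta$. So
it acts on $G(K)$ by a scalar that depends only on $z$ and $k$. To find the
scalar take $\nu=0$, $S=\{1,\dots,k\}$ and $0\ne m\in K(k,S)$. The vector
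$\theta_Sm$ is killed by $d$, by $\iota$, and by all $E_{ij}$ with $i\le j$. It
is a highest weight vector of weight $0$ in $G(K)$, so the scalar is $\chi_0(z)$.
\end{proof}

The functor $K\mapsto eK$ from $B\md$ to $B^\circ\md$ has the adjoints
\[
j_!M=Be\otimes_{B^\circ}M,\qquad j_*M=\Hom_{B^\circ}(eB,M).
\]
These modules are finite-dimensional and vanish outside the levels
$0,\dots,N$. The duality interchanges $j_!$ and $j_*$. No nonzero submodule of
$j_*M$ is killed by $e$. Let $\kappa:j_!M\to j_*M$ be the canonical map, and put
\[
F_!(M)=F(j_!M),\qquad G_*(M)=G(j_*M),\qquad
\tau_M=\kappa\tau:F_!(M)\to G_*(M).
\]

Call a homomorphism of $\g$-modules an \emph{almost isomorphism} if it is
bijective in every nonzero weight. By Lemmas \ref{free} and \ref{simple},
$\tau_M$ and the canonical map $G(K)\to G_*(eK)$ are almost isomorphisms, and the
functor $M\mapsto\bigoplus_{\mu\ne0}G_*(M)^\mu$ is exact and faithful. Note that
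$\g$ acts by zero on any module whose only weight is $0$.

\begin{proposition}\label{sub}
Let $M\in B^\circ\md$.
\begin{enumerate}
\item $G_*(M)$ has no trivial submodules, and $F_!(M)$ has no trivial quotients.
\item For every $\g$-submodule $Y\subset G_*(M)$ there is a submodule
$M'\subset M$ such that $Y^\mu=G_*(M')^\mu$ for all $\mu\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
First let $Y$ be a $\hat\g$-submodule. Then $K=\cW Y$ is a subobject of $j_*M$.
For $\mu\ne0$ the space $G(K)^\mu=DD'K_0^\mu$ is spanned by vectors $DD'wy$,
where $y\in Y$ and $w\in\cW$ commutes with $E$ and $\vartheta$. We have
$DD'wy=[d,[\iota,w]]y$. The element $[d,[\iota,w]]$ commutes with $\mathfrak s$,
so it comes from $U(\hat\g)$ by Lemma \ref{howe}. Hence $G(K)^\mu=Y^\mu$, and (2)
holds with $M'=eK$. If $Y=G_*(M)^\g$, we obtain $eK=0$, so $K=0$. This and
duality prove (1).

To prove (2) in general we pass to the quotient of $\GB_\nu$ by the subcategory
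of trivial modules. Let $\bar G(M)$ be the image of $G_*(M)$ there. We have shown
that every $E$-stable subobject of $\bar G(M)$ comes from a submodule of $M$.
Since $a$ kills semisimple $B^\circ$-modules, $\bar G$ sends simple modules to
simple objects. It sends nonisomorphic simple modules $M_1,M_2$ to nonisomorphic
objects, because the graph of an isomorphism would come from a submodule of
$M_1\oplus M_2$.

Let $Y\subset\bar G(M)$ be any subobject. Replacing $M$ by a submodule, we may
assume that $\sum_rE^rY=\bar G(M)$. We must show that $Y=\bar G(M)$. If not, there
is a nonzero morphism $\varphi$ from $\bar G(M)$ to a simple object $L$ with
$\varphi(Y)=0$. The subobject $\bigcap_r\Ker\varphi E^r$ is $E$-stable, so the
quotient by it is $\bar G(M'')$ for a quotient $M''$ of $M$. This object embeds in
a sum of copies of $L$. Therefore $M''$ is concentrated at one vertex $(k,S)$,
and the Casimir element $\Omega=\sum E_{ij}E_{ji}-E^2/N$ of $\g$ kills
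$\bar G(M'')$. We claim that $a=0$ on $M''$. This gives $\varphi E=0$, so that
$\varphi$ kills $\sum_rE^rY$, a contradiction.

If $1<k<n$, then $a=b^+b^-+b^-b^+=0$ on $M''$. For the remaining levels we use
the following identity. When $\g$ acts through $E_{ij}\mapsto t_i\partial_j$, we
have $\Omega=\frac nNE'(E'+N)$ with $E'=\sum t_i\partial_i$. Let $\cM''$ be the
Weyl algebra module at level $k$ of $j_*M''$.

If $k=1$, define $K$ by $\cM(0)=\cM(1)=\cM''$, with $b^-=1$ and $b^+=a$ between
these two levels, and with all other levels zero. Then $eK=M''$. The equation
$Dv=0$ shows that the projection $G(K)\to\cM(0)$ is injective. On its image
$E'=a$, so $\Omega=\frac nNa(a+N)$ on $G(K)$.

If $k=n$, take $\cM(n)=\cM(N)=\cM''$ with $b^+=1$ and $b^-=a$. Now $D'v=0$ shows
that $G(K)\to\theta_{[N]}\cM(N)$ is injective. On its image $E'=a-N$, so
$\Omega=\frac nN(a-N)a$.

In both cases $a\pm N$ is invertible. Hence $a$ kills $\bar G(M'')$, and so it
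kills $M''$.
\end{proof}

\section{Twisted localization and cuspidal modules}

A module in $\GB$ is \emph{cuspidal} if all root vectors act on it bijectively.
Let $Z_n$ be the path algebra of the doubled chain with $n$ vertices and a loop
at each end, modulo all products of two arrows that belong to different edges.
Here a loop counts as an edge. The following result combines
\cite[Theorem 1.1(b)]{GS2} and \cite[Theorem 1(iv)]{MS1}.

\begin{theorem}\label{cuspidal}
If the category of cuspidal modules in $\GB_\nu$ is nonzero, it is equivalent to
the category of finite-dimensional nilpotent modules over
$Z_n\otimes\C[u_1,\dots,u_n]$.
\end{theorem}

\begin{lemma}\label{count}
Let $\mathcal C$ be the category of finite-dimensional nilpotent representations
of a finite quiver with relations. An exact and fully faithful functor
$H:\mathcal C\to\mathcal C$ whose image is closed under subobjects is an
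equivalence.
\end{lemma}

\begin{proof}
The functor $H$ induces isomorphisms of submodule lattices. Hence it permutes the
simple objects and preserves length and Loewy length, and its image is closed
under quotients. Let $P$ be the sum of the indecomposable projectives in the
subcategory of modules of Loewy length at most $m$. Then $HP$ lies in this
subcategory and has the same top and the same length as $P$. So $HP\cong P$.
Every object of $\mathcal C$ is a quotient of a sum of copies of some such $P$.
\end{proof}

\begin{corollary}\label{generic}
Suppose that $I=\varnothing$ and that all modules in $\GB_\nu$ are cuspidal. Then
$G_*:B^\circ\md\to\GB_\nu$ is an equivalence.
\end{corollary}

\begin{proof}
The weight $0$ does not occur, so $G_*$ is exact and faithful. By Proposition
\ref{sub} its image is closed under submodules. Applying this to the graph of a
homomorphism, we see that $G_*$ is full. By Lemma \ref{present},
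$B^\circ\cong Z_n\otimes\C[u_1,\dots,u_n]$, where $u_i=x_i-x_{i+1}$ and the two
loops of $Z_n$ are $a-b^-b^+$ at level $1$ and $a-b^+b^-$ at level $n$. Now apply
Theorem \ref{cuspidal} and Lemma \ref{count}.
\end{proof}

We recall the twisted localization of \cite[\S4]{M}. If a root vector $f$ of
weight $\gamma$ acts bijectively on a module $X$, and $z\in\C$, then
\begin{equation}\label{twist}
u\mapsto\sum_{r\ge0}\binom zr(\ad f)^r(u)f^{-r}
\end{equation}
is a new action of $U(\g)$ on $X$. For $z\in\Z_{\geq0}$ it is the conjugation by
$f^z$. It shifts the weights by $-z\gamma$ and does not change the action of the
center or of $f$. Given commuting root vectors $f_1,\dots,f_n$ that act
bijectively, and $z\in\C^n$, we write $\Phi^zX$ for the iterated twist. We have
$\Phi^{-z}\Phi^zX=X$.

The next lemma holds for any simple Lie algebra of rank $n$.

\begin{lemma}\label{localize}
Let $X\in\GB$ have a simple infinite-dimensional socle. There are commuting root
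vectors $f_1,\dots,f_n$, whose roots form a basis of $\h^*$, and an embedding
$X\subset X'$ in $\GB$ such that the $f_i$ act bijectively on $X'$. For $z$
outside a countable union of hyperplanes, every module with the central
character and the support coset of $\Phi^zX'$ is cuspidal.
\end{lemma}

\begin{proof}
By \cite[\S4]{M}, every infinite-dimensional simple bounded module admits such
root vectors $f_i$ acting injectively. Choose them for the socle of $X$. The
$f_i$-torsion of $X$ is a submodule that meets the socle trivially, so the $f_i$
act injectively on $X$. Let $X'$ be the Ore localization of $X$ at the $f_i$. Its
generalized weight spaces are increasing unions of copies of those of $X$. Hence
$X'\in\GB$, and it has the generalized central character $\chi$ of $X$.

By Fernando's theorem \cite{F}, a simple module in $\GB$ that is not cuspidal is
a quotient of a module parabolically induced from a simple module over a Levi
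subalgebra $\mathfrak l\ne\g$. If its central character is $\chi$, the center of
$\mathfrak l$ acts on the inducing module through one of the finitely many
highest weights with central character $\chi$. So the supports of all such
modules lie in a $Q$-stable countable union of proper affine subspaces of $\h^*$.
The support of $\Phi^zX'$ avoids this union for $z$ as stated.
\end{proof}

\begin{proposition}\label{embed}
Every $X\in\GB_\nu$ with $X^\g=0$ embeds in $G_*(M)$ for some $M\in B^\circ\md$.
\end{proposition}

\begin{proof}
The module $X$ embeds in a direct sum of quotients of $X$ whose socles are the
simple summands of the socle of $X$. So we may assume that this socle is simple.
It is infinite-dimensional, because it is nontrivial and has central character
$\chi_0$. Take $X'$ and $z$ as in Lemma \ref{localize}, with the further
requirement that the weights of $\Phi^zX'$ have no integer coordinates. By
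Corollary \ref{generic}, $\Phi^zX'\cong G(K)$ for some $K\in\cF_{\nu'}$, where
$\nu'$ has no integer coordinates.

All $t_i$ and $\partial_i$ act bijectively on $K$. For $i\ne j$ the element
$\theta_i\eta_j$ is nilpotent and commutes with $t_i\partial_j$, so $E_{ij}$ acts
bijectively as well. Moreover, $\ad E_{ij}$ is locally nilpotent on $\cW$.
Therefore \eqref{twist}, with $u\in\cW$, defines a twisted $\cW$-module
$\Phi^{-z}K$. Indeed, the required identities are polynomial in the twisting
parameter and hold for its nonnegative integer values.

Keep the grading and the operators $D$, $D'$ unchanged. The $f_i$ commute with
$D$, $D'$, $d$, $\iota$, and the twist does not change $|\mu|$. Hence
$\Phi^{-z}K\in\cF_\nu$, and
\[
G(\Phi^{-z}K)=\Phi^{-z}G(K)\cong X' .
\]
The almost isomorphism $G(\Phi^{-z}K)\to G_*(e\Phi^{-z}K)$ is injective on $X$,
since $X^\g=0$.
\end{proof}

\section{The regular integral blocks}

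\begin{proposition}\label{universal}
Let $X\in\GB_\nu$.
\begin{enumerate}
\item If $p:X\to G_*(M)$ is an almost isomorphism, then every homomorphism
$X\to G_*(M')$ equals $G_*(f)p$ for a unique $f:M\to M'$.
\item There are $M\in B^\circ\md$ and almost isomorphisms $q:F_!(M)\to X$ and
$p:X\to G_*(M)$ with $pq=\tau_M$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\varphi:X\to G_*(M')$. By Proposition \ref{sub}, the image of
$(p,\varphi)$ agrees in the nonzero weights with $G_*(M'')$ for some
$M''\subset M\oplus M'$. By exactness and faithfulness, $M''$ projects
isomorphically onto $M$. So it is the graph of a map $f$. The image of
$\varphi-G_*(f)p$ is a trivial submodule of $G_*(M')$, hence zero. Uniqueness
follows from faithfulness.

(2) The module $X/X^\g$ has no invariants, so it embeds in some $G_*(M_1)$. Its
image agrees in the nonzero weights with $G_*(M)$ for some $M\subset M_1$. The
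image lies in $G_*(M)$, because $G_*$ is left exact and $G_*(M_1/M)^\g=0$. This
gives $p$. Applying the same argument to $X^\vee$ gives an almost isomorphism
$q:F_!(M')\to X$. By (1), $pq=G_*(f)\tau_{M'}$ for some $f:M'\to M$, and $f$ is an
isomorphism because $pq$ is an almost isomorphism. We identify $M'$ with $M$ by
$f$.
\end{proof}

We next compute the zero weight spaces.

\begin{lemma}\label{zero}
Let $I=[N]$, $M\in B^\circ\md$ and $M_o=\bigoplus_{S\text{ admissible}}M(v_S)$.
The projection $G_*(M)^0\to M_o$ is injective. Its image consists of all $m$ such
that $Dm$ and $D'm$ vanish at the interior vertices. Dually, $F_!(M)^0$ is the
quotient of $M_o$ by the images under $D$ and $D'$ of the spaces at the interior
vertices of degree $-1$ and $1$, respectively.
\end{lemma}

\begin{proof}
The second assertion is dual to the first. Let $K=j_*M$, and let $m=(m_S)\in M_o$
satisfy the interior equations. We must show that there are unique components
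$m_\varnothing\in K(0,\varnothing)$ and $m_{[N]}\in K(N,[N])$ for which the
remaining equations hold. These are $Dm=0$ at $(0,\{i\})$ and $(n,[N])$, and
$D'm=0$ at $(1,\varnothing)$ and $(N,[N]\setminus i)$. We treat $m_\varnothing$,
which occurs only at $(0,\{i\})$ and $(1,\varnothing)$. The argument for
$m_{[N]}$ is the same, with $(k,S)$ replaced by $(N-k,[N]\setminus S)$ and with
$D$ and $D'$ interchanged.

An element of $K$ is zero if every path to an interior vertex kills it. All such
paths from $(0,\{i\})$ factor through $b^+$. So the equation
$c_i^+m_\varnothing=b^-m_{\{i\}}$ at $(0,\{i\})$ is equivalent to
\[
b^+c_i^+m_\varnothing=n_i,\qquad\text{where } n_i=b^+b^-m_{\{i\}}\in M(1,\{i\}).
\]
Clearly $b^+n_i=0$. The interior equation at $(1,\{i,j\})$ reads
$c_j^+m_{\{i\}}-c_i^+m_{\{j\}}=\pm b^-m_{\{i,j\}}$, and it gives
$c_j^+n_i=c_i^+n_j$. Hence $n_S=c_{S,\{i\}}n_i$ does not depend on $i\in S$.

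Now $K(0,\varnothing)=\Hom_{B^\circ}(eB1_{(0,\varnothing)},M)$, and
$eB1_{(0,\varnothing)}$ is free over $R$ on the elements $c_{S,\varnothing}b^+$
with $S$ admissible. The $R$-linear map $c_{S,\varnothing}b^+\mapsto n_S$ commutes
with all arrows of $B^\circ$. It is therefore the unique solution $m_\varnothing$.

Let $u$ be the component of $D'm$ at $(1,\varnothing)$. Consider the identity
$DD'm+D'Dm=0$ at $(1,\{i\})$. We know that $Dm$ vanishes at $(0,\{i\})$ and at all
$(1,\{i,j\})$, and that $D'm$ vanishes at $(2,\{i\})$. So the identity reduces to
$c_i^+u=0$. Every path from $(1,\varnothing)$ to an interior vertex factors
through some $c_i^+$, so $u=0$.
\end{proof}

\begin{theorem}\label{main}
Let $\g=\mathfrak{sl}(n+1)$ with $n\ge2$, and let $\nu\in\h^*$. Then $\GB_\nu$ is
equivalent to $A\md$, and the equivalence identifies $\cB_\nu$ with
$A^{\rm w}\md$.
\end{theorem}

\begin{proof}
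If $I\ne[N]$, the weight $0$ does not occur, and Proposition \ref{universal} says
that $G_*:A\md\to\GB_\nu$ is an equivalence.

Let $I=[N]$. By Lemma \ref{zero} and \eqref{short}, an $A$-module is the same as a
$B^\circ$-module $M$, a finite-dimensional space $V$ at the vertex $o$, and a
factorization
\[
F_!(M)^0\xrightarrow{\ q\ }V\xrightarrow{\ p\ }G_*(M)^0
\]
of $\tau_M$ in weight $0$. Put
\[
X=V\oplus\bigoplus_{\mu\ne0}G_*(M)^\mu .
\]
Extend $q$ by $\tau_M$, and $p$ by the identity, in the nonzero weights. We obtain
linear maps $q:F_!(M)\to X$ and $p:X\to G_*(M)$ with $pq=\tau_M$.

We define an action of $\g$ on $X$. For $K\in\cF_\nu$ let
$P(K)=\bigoplus_{|\mu|=0}K_0^\mu$. This space is the sum over $0\le k\le N$ of the
$\g$-modules
\[
P_k(K)=\bigoplus_{|T|=k,\ |\lambda|=-k}\theta_T\cM(k)^\lambda .
\]
If $1\le k\le n$, each such $\lambda$ has both negative and nonnegative
coordinates, so $\cM(k)^\lambda$ is a copy of the space at an interior vertex.
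Thus $\kappa:P_k(j_!M)\to P_k(j_*M)$ is bijective for $1\le k\le n$.

For $x\in\g$ the operator $y_x$ preserves each $P_k$. It kills $P_0$ and $P_N$,
because $x$ is traceless. So we may define $\tilde y_x:P(j_*M)\to P(j_!M)$ to be
$\kappa^{-1}y_x$ on $P_1,\dots,P_n$ and zero on $P_0$ and $P_N$. Then
$\kappa\tilde y_x=y_x$ and $\tilde y_x\kappa=y_x$. Let
$\tilde x:G_*(M)\to F_!(M)$ be the induced map. By \eqref{key} and
\eqref{homotopy},
\[
\tau_M\tilde x=x,\qquad \tilde x\tau_M=x,\qquad
\tilde xz-z\tilde x=\widetilde{[x,z]}\qquad(x,z\in\g).
\]
Let $x$ act on $X$ by $x_X=q\tilde xp$. Then
\[
[x_X,z_X]=q(\tilde x\tau_M\tilde z-\tilde z\tau_M\tilde x)p
=q(\tilde xz-z\tilde x)p=[x,z]_X ,
\]
and also $px_X=xp$ and $x_Xq=qx$. So $X$ is a $\g$-module, and $p$ and $q$ are
homomorphisms. The kernel of $p$ is a trivial module contained in $V$. Hence
$X\in\GB_\nu$ and $X^0=V$. We have constructed a functor $\Psi:A\md\to\GB_\nu$,
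and it is clearly faithful.

Let $\varphi:\Psi(M,V)\to\Psi(M',V')$ be a homomorphism. By Proposition
\ref{universal}(1), $p'\varphi=G_*(f)p$ for some $f:M\to M'$. Then
$\varphi q-q'F_!(f)$ vanishes in the nonzero weights. Its image is a trivial
quotient of $F_!(M)$, hence zero. Thus $(f,\varphi|_V)$ is a homomorphism of
$A$-modules, and it induces $\varphi$. So $\Psi$ is full.

Let $X\in\GB_\nu$. Proposition \ref{universal}(2) gives an $A$-module $(M,X^0)$,
and $\Psi(M,X^0)$ is identified with $X$ as a graded vector space. For both
actions of $\g$ the maps $p$ and $q$ are homomorphisms. A root vector acts between
two weight spaces, at least one of which has nonzero weight, so its action is
determined by $p$ and $q$. Hence the two actions agree, and $\Psi$ is an
equivalence.

Finally, let $I$ be arbitrary and $h=\sum h_iE_{ii}\in\h$. In the nonzero weights
the nilpotent part of $h$ is induced by the endomorphism $\sum h_ix_i$ of $M$. If
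$I=[N]$, then $h$ acts on $V$ by
\[
q\tilde hp=\sum_S\Bigl(\sum_{i\in S}h_i\Bigr)q_Sp_S .
\]
These operators vanish for all $h\in\h$ exactly when the relations of $A^{\rm w}$
hold.
\end{proof}

\begin{corollary}\label{ext}
The categories $\GB_\nu$ and $\cB_\nu$ are indecomposable. They have $2^{|I|}n$
simple objects if $I\ne[N]$, and $n(2^N-2)+1$ simple objects if $I=[N]$. For
nonisomorphic simple objects, $\Ext^1$ in either category is one-dimensional if
the corresponding vertices are adjacent, and zero otherwise.
\end{corollary}

\begin{proof}
The quiver is connected, and all generators of degree greater than $1$ are loops.
All relations are homogeneous of degree at least $2$.
\end{proof}

\begin{corollary}
The category $\cB_\nu$ has no nonzero projective objects.
\end{corollary}

\begin{proof}
Otherwise the simple module at some vertex $v$ has a projective cover. Then the
$A^{\rm w}$-modules generated by one vector at $v$ have bounded dimension.

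If $v\ne o$, take $M=B^\circ1_v\otimes_R\C[x]/(x^m)$, with every $x_i$ acting as
$x$. Then $G_*(M)\in\cB_\nu$, and the vector $1_v$ generates a submodule of
dimension at least $m$ in the corresponding $A^{\rm w}$-module.

If $v=o$, let $E_{ij}$ act by $t_i\partial_j+x\,t_it_j^{-1}$ on the Laurent
polynomials of degree $0$ with coefficients in $\C[x]/(x^m)$. This module lies in
$\cB_0$, and $E_{12}E_{21}$ acts on its zero weight space by $x(1+x)$. So the
vector $1$ generates a submodule whose space at $o$ has dimension $m$. In both
cases $m$ is arbitrary, a contradiction.
\end{proof}

\section{Other Lie algebras}

In this section $\g$ is any semisimple Lie algebra. For $I\subset\{1,\dots,n\}$
let $C_I$ be the cube algebra. Its vertices are the subsets of $I$, and it has
central loops $x_1,\dots,x_n$ and arrows $c_i^\pm$, $i\in I$, subject to the same
relations as in $B$.

\begin{theorem}\label{all}
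Every block of $\GB$, and every block of $\cB$, is equivalent to the category of
finite-dimensional nilpotent modules over a tensor product of algebras, one for
each simple ideal of $\g$. For a simple ideal the algebra is the following.
\begin{enumerate}
\item For $\mathfrak{sl}(n+1)$, $n\ge2$, and a regular integral central
character, it is $A$ for $\GB$ and $A^{\rm w}$ for $\cB$.
\item For $\mathfrak{sl}(n+1)$, $n\geq 2$, and any other central character, it is
the algebra found in \cite{GS3}.
\item For $\mathfrak{sp}(2n)$, $n\ge2$, and a block containing an
infinite-dimensional module, it is some $C_I$ for $\GB$, and
$C_I/(x_1,\dots,x_n)$ for $\cB$, as in \cite{GS1}.
\item For $\mathfrak{sl}(2)$ it is the classical algebra of a doubled chain with
at most three vertices (cf.\ \cite{Dr}).
\item In all other cases it is $\C$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $\g$ is simple. Case (1) is Theorem \ref{main}, and (2) is
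proved in \cite{GS3}. For (4), take the chain of generalized weight spaces, with
arrows $e,f$ and with the nilpotent parts of $h$ and of the Casimir element as
central loops. The product $fe$ is a quadratic polynomial in $h$ plus a multiple
of the Casimir element. So all but at most two edges are invertible and can be
contracted. In case (5) all modules are finite-dimensional \cite{F}.

In case (3) only the statement about $\GB$ needs a proof, and we argue as in
\cite{GS3}. By \cite[Theorem 5.1]{GS1}, a translation functor reduces the problem
to the central character of the Weil representation. No finite-dimensional module
has this central character. Let $\omega$ be the surjection from $U(\g)$ onto the
even part of the $n$-th Weyl algebra. As in \cite[Lemma 3.1]{GS1} and Lemma
\ref{quiver}, the blocks of generalized weight modules with finite multiplicities
over this even part are the categories $C_I\md$. Restriction along $\omega$ is
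exact and fully faithful, and its image is closed under submodules. It remains to
show that $\Ker\omega$ kills every module $X$ in the block.

A nonzero cuspidal block of $\GB$ is equivalent to $C_\varnothing\md$ by
\cite[Theorem 1]{MS2}. So for a generic support coset the claim follows from Lemma
\ref{count}. In general we may assume that $X$ has a simple socle. Then
$\Ker\omega$ kills the module $\Phi^zX'$ of Lemma \ref{localize} for generic $z$.
Since $\Ker\omega$ is stable under $\ad f_i$, formula \eqref{twist} shows that it
kills $X'=\Phi^{-z}\Phi^zX'$, which contains $X$.

Now let $\g=\g_1\oplus\g_2$. A weight space of a simple module $L\in\GB$ is a
finite-dimensional simple module over the tensor product of the zero weight
subalgebras of $U(\g_1)$ and $U(\g_2)$. It follows that $L=L_1\otimes L_2$ with
$L_i$ simple and bounded. Using central characters and supports, it suffices to
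consider the modules $X$ whose composition factors have $L_i$ in given blocks
$\mathcal C_i\simeq\Lambda_i\md$ of $\GB$.

As a $\g_1$-module, $X$ is a union of objects of $\mathcal C_1$. So it corresponds
to a locally nilpotent $\Lambda_1$-module with a commuting action of $\g_2$. By
exactness, this module has finite length over $\g_2$ and lies in $\mathcal C_2$.
It therefore corresponds to a finite-dimensional nilpotent
$\Lambda_1\otimes\Lambda_2$-module. Both steps are reversible. Finally, $X$ is a
weight module if and only if it is a weight module over $\g_1$ and over $\g_2$.
Induction on the number of simple ideals completes the proof.
\end{proof}

\section{Representation type and the case of $\mathfrak{sl}(3)$}

We return to $\g=\mathfrak{sl}(n+1)$, $n\ge2$.

\begin{example}\label{sl3}
Let $n=2$. Then $|I|$ is $0$, $1$ or $3$. If $I=\varnothing$, then
$A^{\rm w}=Z_2$.

If $I=\{i\}$, the quiver is a doubled square. The algebra $A^{\rm w}$ is generated
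by $b^\pm$ and $c_i^\pm$. The $b$-arrows commute with the $c$-arrows, and
$b^\pm b^\mp b^\pm=3xb^\pm$, where $x$ is the loop of length two formed by the
$c$-arrows.

If $I=\{1,2,3\}$, there are $13$ vertices. The admissible sets form a hexagon, and
the interior vertices form a prism over it. The vertex $o$ is joined to the six
vertices $(1,\{i\})$ and $(2,\{i,j\})$.
\end{example}

\begin{theorem}\label{type}
The block $\cB_\nu$ is tame if $I=\varnothing$, and wild otherwise. The block
$\GB_\nu$ is always wild.
\end{theorem}

\begin{proof}
If $I=\varnothing$, then $A^{\rm w}=Z_n$, which is special biserial and tame
\cite{GS2}. The $A$-modules concentrated at level $1$ are then the nilpotent
modules over a polynomial ring in $N\ge3$ variables, so $A$ is wild. It remains to
show that $A^{\rm w}$ is wild for $I\ne\varnothing$.

Choose admissible sets $S$ and $S\cup i$. The four vertices at levels $1$ and $2$
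over them form a square. Unless $n=2$ and $|I|=1$, some edge joins this square to
a fifth vertex. Orient the five edges so that every vertex is a source or a sink.
We obtain a wild quiver with no paths of length two. All relations of $A^{\rm w}$
have degree at least $2$, so the representations of this quiver, extended by zero,
form a full subcategory of $A^{\rm w}\md$.

Now let $n=2$ and $I=\{i\}$. Take a representation $f_1,f_2:U\to U_1$,
$f_3:U\to U_2$ of the wild quiver obtained by adding one arrow to the Kronecker
quiver. Put
\[
M(1,\varnothing)=U\oplus U_1,\qquad M(2,\varnothing)=M(1,I)=U,\qquad M(2,I)=U_2 .
\]
Let $b^+$ and $c_i^+$ act on $M(1,\varnothing)$ by the projection onto $U$. On
$M(2,\varnothing)$ put $b^-=f_1$ and $c_i^+=f_3$. On $M(1,I)$ put $c_i^-=f_2$ and
$b^+=f_3$. Let both arrows starting at $(2,I)$ act by zero. The $b$-arrows commute
with the $c$-arrows, and all paths of length three vanish. By Example \ref{sl3},
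$M$ is an $A^{\rm w}$-module.

A homomorphism between two such modules preserves $U_1=\Ker b^+$ in
$M(1,\varnothing)$. So it induces a morphism of the original representations, and
it is determined by this morphism up to a map $U\to U_1$. Such maps form an ideal
of square zero. Hence our exact functor preserves indecomposability and reflects
isomorphism classes, and $A^{\rm w}$ is wild.
\end{proof}

\end{document}
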